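\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\coord}[1]{k[{#1}_M]}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Equivariant Sheaves on Toric Varieties\\ as Graded Sheaves on the Fan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Perling's theorem that equivariant quasicoherent
sheaves on a toric variety are equivalent to $\Delta$-families. The two functors
are direct and inverse image along the map from the variety to its fan. Because
this map is constant on orbits, one adjunction turns the axioms of a
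linearization into the axioms of a grading. No affine classification is quoted,
and nothing has to be glued. We deduce the descriptions of coherent, torsion
free and reflexive sheaves. As an application we obtain Perling's resolution of
rank two bundles on toric surfaces by splitting a vector space.
\end{abstract}

\section{Introduction}

Kaneyama \cite{Kan} and Klyachko \cite{Kly90} reduced the study of equivariant
vector bundles on a toric variety $X = X_\Delta$ to linear algebra, and Klyachko
outlined an extension to torsion free sheaves in \cite{Kly91}. The general
result is due to Perling (\cite{Per}, Theorem 5.9): equivariant quasicoherent
sheaves on $X$ are equivalent to \emph{$\Delta$-families}, which are compatible
systems of vector spaces indexed by cones and characters. The purpose of this
note is to simplify the proof of that theorem, for all fans and all
quasicoherent sheaves.

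The proof in \cite{Per} has two stages. Equivariant sheaves are first classified
on each affine chart $U_\sigma$, by an appeal to Kaneyama's work. This rests on
the complete reducibility of the torus action on sections (see also \cite{Koo},
\S 2). The local sheaves are then glued. For this one constructs transition maps
and checks them on triple intersections. One must also glue the linearizations
and the morphisms, and verify that the result is a quasi-inverse functor. The
recent extension to toric prevarieties \cite{DR} takes this theorem as input and
glues a second time.

Our starting point is the map
\begin{equation*}
q : X \longrightarrow \Delta, \qquad
q(x) = \text{the smallest cone $\sigma$ with $x \in U_\sigma$}.
\end{equation*}
A $\Delta$-family already is a sheaf $E$ on the finite space $\Delta$, so the
corresponding sheaf on $X$ can be written down at once: it is $q^*E$. Since $q$
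is constant on orbits, adjunction converts a linearization of $q^*E$ into a map
of sheaves on $\Delta$,
\begin{equation*}
E \longrightarrow k[M] \otimes_k E, \qquad
s \mapsto \sum_{m \in M} \chi(m) \otimes P_m s,
\end{equation*}
where $M$ is the character group. The axioms of a linearization say exactly that
the $P_m$ are the projections of a grading. This one reversible computation
replaces both the affine classification and the gluing of equivariant
structures. Apart from the construction of $X$, it needs only the first
properties of quasicoherent sheaves, which are listed in Section~\ref{facts}.

The ingredients are known. Fans are used as finite ringed spaces in \cite{BBFK}
and \cite{BL}, and diagrams of modules over a fan in \cite{Hue}.
Lemma~\ref{pullback} and its proof are a special case of Sancho de Salas's
\cite{San}, Theorem 2.9, where no group acts. Reading off projections from a
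coaction is the classical way to decompose a representation of a diagonalizable
group (\cite{Jan}, I.2.11). Our contribution is to carry out this computation on
$\Delta$, where it gives the global theorem directly. Both steps are proved in
full below. The later statements are also Perling's, following Klyachko, and the
idea of working inside the sections over the torus is Klyachko's. Our proofs of
them do without direct limits, graded Nakayama theory, the homogeneous
coordinate ring and Fitting ideals.

{\bf Plan of the paper:}
Section~\ref{facts} fixes notation. The main theorem is proved in
Subsections~\ref{families} and~\ref{linearizations}. The rest of
Section~\ref{sheaves} treats special classes of sheaves, and
Section~\ref{resolutions} contains the application.

\section{Basic Facts on Fans and Sheaves}
\label{facts}

Let $k$ be an algebraically closed field, let $M$ and $N$ be dual lattices, and
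let $\Delta$ be a fan in $N_\mathbb{R}$. We write $\tau \leq \sigma$ for the
face relation, $\sigma(1)$ and $\Delta(1)$ for the sets of rays, and $n(\rho)$
for the primitive vector of a ray $\rho$. Put
$\sigma_M = \check{\sigma} \cap M$ and $\sigma_M^\bot = \sigma^\bot \cap M$, and
denote the monomials of $k[M]$ by $\chi(m)$. The toric variety $X = X_\Delta$
with torus $T = \Spec k[M]$ has the following properties (\cite{Ful},
Chapter~1).
\begin{itemize}
\item $X$ is covered by the open sets $U_\sigma = \Spec \coord{\sigma}$, and
$U_\sigma \cap U_{\sigma'} = U_{\sigma \cap \sigma'}$.
\item Let $a, p : T \times X \to X$ be the action and the projection. Then
$a^{-1}U_\sigma = p^{-1}U_\sigma = T \times U_\sigma$, and
$a^*\chi(u) = \chi(u) \otimes \chi(u)$ for $u \in \sigma_M$.
\item For $\tau \leq \sigma$ there is an $m_\tau \in \sigma_M$ which vanishes on
the rays of $\tau$ and is positive on the other rays of $\sigma$. For any such
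element, $\coord{\tau}$ is the localization of $\coord{\sigma}$ at
$\chi(m_\tau)$.
\end{itemize}

\paragraph{Quasicoherent sheaves:}
We use the following facts (\cite{Har}, II.5). On $\Spec R$, the functors
$F \mapsto \tilde{F}$ and $\Gamma$ are inverse equivalences between $R$-modules
and quasicoherent sheaves, and $\tilde{F}_x = \sh{O}_x \otimes_R F$. Pullback
between affine schemes is extension of scalars. For any morphism $f$ of ringed
spaces, $f^*$ is left adjoint to $f_*$, and
$(f^*\sh{F})_x = \sh{O}_x \otimes_{\sh{O}_{f(x)}} \sh{F}_{f(x)}$.

\paragraph{The fan as a ringed space:}
Give the set $\Delta$ the topology whose open sets are the subfans. The faces of
$\sigma$ form its smallest neighbourhood $[\sigma]$. Hence a sheaf $E$ on
$\Delta$ is the same as a system of stalks $E^\sigma = \Gamma([\sigma], E)$ with
restriction maps $r_{\tau\sigma} : E^\sigma \to E^\tau$ for $\tau \leq \sigma$,
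such that
\begin{equation}
\label{transitive}
r_{\sigma\sigma} = 1, \qquad
r_{\rho\sigma} = r_{\rho\tau} \circ r_{\tau\sigma}
\quad \text{for } \rho \leq \tau \leq \sigma.
\end{equation}
Its sections over a subfan are the compatible tuples.

The cones $\sigma$ whose chart contains a given point $x$ of the scheme $X$ are
closed under intersection, so there is a smallest one, $q(x)$. Then
$q^{-1}[\sigma] = U_\sigma$. Thus $q : X \to \Delta$ is continuous, and it is a
morphism of ringed spaces if we put $\sh{O}_\Delta := q_*\sh{O}_X$. The stalk of
$\sh{O}_\Delta$ at $\sigma$ is $\coord{\sigma}$.

\section{Equivariant Sheaves}
\label{sheaves}

Let $\sh{E}$ be a quasicoherent sheaf on $X$ and let
$\Phi : a^*\sh{E} \to p^*\sh{E}$ be a homomorphism. For points $t$ of $T$ and
$x$ of $X$ with values in a $k$-scheme, denote by
$\Phi_{t,x} : (tx)^*\sh{E} \to x^*\sh{E}$ the pullback of $\Phi$ along $(t,x)$.
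As in \cite{GIT}, Chapter~1, \S 3, $\Phi$ is a \emph{linearization} if it is
invertible and
\begin{equation}
\label{cocycle}
\Phi_{tt',x} = \Phi_{t',x} \circ \Phi_{t,t'x}
\end{equation}
for all $t, t', x$. The pair $(\sh{E}, \Phi)$ is then an \emph{equivariant
sheaf}. A morphism $(\sh{E}, \Phi) \to (\sh{E}', \Phi')$ is a homomorphism $f$
with $p^*f \circ \Phi = \Phi' \circ a^*f$.

Given (\ref{cocycle}), invertibility is equivalent to
\begin{equation}
\label{unit}
\Phi_{1,x} = 1.
\end{equation}
Indeed, $\Phi_{1,x}$ is idempotent, so it is the identity if it is invertible.
Conversely, (\ref{cocycle}) and (\ref{unit}) show that $\Phi_{t^{-1},tx}$ is
inverse to $\Phi_{t,x}$.

\begin{remark}
The definition in \cite{Per} refers to \cite{GIT} but displays only the
isomorphisms belonging to closed points $t$. Their algebraic dependence on $t$
is essential. If $t \in \mathbb{C}^*$ acts by $\bar{t}$ on the skyscraper sheaf
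at $0 \in \mathbb{A}^1$, there is no decomposition by characters in $M$.
\end{remark}

\subsection{$\Delta$-Families as Sheaves on the Fan}
\label{families}

Write $m \leq_\sigma m'$ if $m' - m \in \sigma_M$. A \emph{$\sigma$-family} is a
functor $m \mapsto E^\sigma_m$ from the preordered set $(M, \leq_\sigma)$ to
$k$-vector spaces. Let $\chi(u)$, $u \in \sigma_M$, act on
$E^\sigma = \bigoplus_m E^\sigma_m$ by the maps $E^\sigma_m \to E^\sigma_{m+u}$.
The axioms of a functor then become those of an $M$-graded
$\coord{\sigma}$-module, and natural transformations become homomorphisms of
degree zero. In these terms \cite{Per}, Definition 5.8, reads:

\begin{definition}
A \emph{$\Delta$-family} consists of a $\sigma$-family $E^\sigma$ for each
$\sigma \in \Delta$ and isomorphisms of $\tau$-families
\begin{equation*}
\eta_{\tau\sigma} : \coord{\tau} \otimes_{\coord{\sigma}} E^\sigma
\longrightarrow E^\tau \qquad (\tau \leq \sigma),
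\end{equation*}
with $\eta_{\sigma\sigma} = 1$ and
$\eta_{\rho\sigma} = \eta_{\rho\tau} \circ (1 \otimes \eta_{\tau\sigma})$ for
$\rho \leq \tau \leq \sigma$. Morphisms are systems of morphisms of
$\sigma$-families which commute with the $\eta_{\tau\sigma}$.
\end{definition}

To give a $\coord{\tau}$-linear map $\eta_{\tau\sigma}$ is to give the
$\coord{\sigma}$-linear map $r_{\tau\sigma}(s) = \eta_{\tau\sigma}(1 \otimes s)$,
and the identities in the definition are then (\ref{transitive}). Call an
$\sh{O}_\Delta$-module $E$ \emph{cartesian} if the maps $\eta_{\tau\sigma}$
induced by its restrictions are bijective. By a \emph{grading} of $E$ we mean
$M$-gradings of the $\coord{\sigma}$-modules $E^\sigma$ which the restrictions
preserve. So \emph{a $\Delta$-family is a cartesian $\sh{O}_\Delta$-module with
a grading}, and its morphisms are the homomorphisms of degree zero.

\begin{lemma}[cf.\ \cite{San}]
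\label{pullback}
The functors $q_*$ and $q^*$ are inverse equivalences between quasicoherent
sheaves on $X$ and cartesian $\sh{O}_\Delta$-modules.
\end{lemma}

\begin{proof}
If $\sh{E}$ is quasicoherent, then $q_*\sh{E}$ is cartesian because the charts
are affine. At a point $x$ with $q(x) = \tau$, the counit
$q^*q_*\sh{E} \to \sh{E}$ is the isomorphism
$\sh{O}_x \otimes_{\coord{\tau}} \Gamma(U_\tau, \sh{E}) \to \sh{E}_x$.

If $E$ is cartesian, the unit $E^\sigma \to \Gamma(U_\sigma, q^*E)$ defines a
map $\widetilde{E^\sigma} \to (q^*E)|_{U_\sigma}$. At a point $x \in U_\sigma$
with $q(x) = \tau$, this is the isomorphism
\begin{equation*}
1 \otimes \eta_{\tau\sigma} : \sh{O}_x \otimes_{\coord{\sigma}} E^\sigma
\longrightarrow \sh{O}_x \otimes_{\coord{\tau}} E^\tau.
\end{equation*}
Hence $q^*E$ is quasicoherent and the unit is bijective.
\end{proof}

\subsection{Linearizations and Gradings}
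\label{linearizations}

\begin{theorem}[\cite{Per}, Theorem 5.9]
\label{main}
For every fan $\Delta$, the functors $q_*$ and $q^*$ induce inverse equivalences
between equivariant quasicoherent sheaves on $X_\Delta$ and $\Delta$-families.
The family of $(\sh{E}, \Phi)$ is given by
\begin{equation*}
E^\sigma_m = \{ s \in \Gamma(U_\sigma, \sh{E}) \mid
\Phi(a^*s) = \chi(m) \otimes s \}.
\end{equation*}
\end{theorem}

\begin{proof}
Let $\sh{E}$ be quasicoherent and put $E = q_*\sh{E}$. By Lemma~\ref{pullback},
it suffices to match the linearizations of $\sh{E}$ with the gradings of $E$,
compatibly with morphisms. Since $\sh{E} = q^*E$, adjunction gives
\begin{equation}
\label{adjunction}
\Hom(a^*\sh{E}, p^*\sh{E}) = \Hom_{\sh{O}_\Delta}(E, q_*a_*p^*\sh{E}).
\end{equation}
The last sheaf has stalks
$\Gamma(T \times U_\sigma, p^*\sh{E}) = k[M] \otimes_k E^\sigma$, on which
$\chi(u)$ acts as $\chi(u) \otimes \chi(u)$. Therefore the formula
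\begin{equation}
\label{expansion}
\Phi(a^*s) = \sum_{m \in M} \chi(m) \otimes P_m s \qquad (s \in E^\sigma)
\end{equation}
is a bijection between all homomorphisms $\Phi : a^*\sh{E} \to p^*\sh{E}$ and
those families $(P_m)_{m \in M}$ of $k$-linear endomorphisms of the sheaf $E$
for which each $s$ has only finitely many $P_m s \neq 0$ and
\begin{equation}
\label{linear}
P_{m+u}(\chi(u)s) = \chi(u) P_m s \qquad (u \in \sigma_M,\ s \in E^\sigma).
\end{equation}

Write $t^m$ for $\chi(m)(t)$. Then (\ref{expansion}) says that $\Phi_{t,x}$
sends $(tx)^*s$ to $\sum_m t^m\, x^*P_m s$. It is enough to test (\ref{cocycle})
when $t, t', x$ are the projections of $T \times T \times U_\sigma$, and on the
generating sections $(tt'x)^*s$. There it reads
\begin{equation*}
\sum_m t^m t'^{\,m}\, x^*P_m s = \sum_{m,m'} t^m t'^{\,m'}\, x^*P_{m'}P_m s
\qquad \text{in } k[M] \otimes_k k[M] \otimes_k E^\sigma.
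\end{equation*}
Compare coefficients here, and put $t = 1$ in (\ref{expansion}). This shows that
(\ref{cocycle}) and (\ref{unit}) are equivalent, respectively, to
\begin{equation*}
P_{m'}P_m = \delta_{mm'} P_m \qquad \text{and} \qquad \sum_m P_m = 1.
\end{equation*}
These identities say that the $P_m$ are the projections of decompositions
$E^\sigma = \bigoplus_m E^\sigma_m$ preserved by restriction. Condition
(\ref{linear}) then says that $\chi(u) E^\sigma_m \subset E^\sigma_{m+u}$. So
linearizations correspond bijectively to gradings, and (\ref{expansion}) gives
the stated formula for $E^\sigma_m$.

Finally, a homomorphism $f : \sh{E} \to \sh{E}'$ is equivariant iff
$p^*f \circ \Phi$ and $\Phi' \circ a^*f$ agree on the generating sections
$a^*s$. By (\ref{expansion}) this means $f P_m = P'_m f$ for all $m$, that is,
$f$ has degree zero.
\end{proof}

\begin{remark}
The proof is valid over any commutative ring $k$. It does not use separatedness
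either, only that each point lies in a smallest invariant affine chart. It
therefore applies unchanged to the toric prevarieties of \cite{DR}, with
$\Delta$ replaced by the ordered set of orbits.
\end{remark}

\paragraph{Coherence:}
Write $m' <_\sigma m$ if $m - m' \in \sigma_M \setminus \sigma_M^\bot$. Call a
degree $m$ \emph{essential} for $E^\sigma$ if
$E^\sigma_m \neq \sum_{m' <_\sigma m} \chi(m - m') E^\sigma_{m'}$. This depends
only on the class of $m$ modulo $\sigma_M^\bot$, because $\chi(u)$ is a unit for
$u \in \sigma_M^\bot$.

\begin{definition}
\label{finite}
A $\Delta$-family is \emph{finite} if, for every $\sigma$,
\begin{enumerate}[(i)]
\item each $E^\sigma_m$ has finite dimension,
\item along every infinite chain $\dots <_\sigma m_2 <_\sigma m_1$ the spaces
$E^\sigma_{m_i}$ are eventually zero,
\item there are only finitely many essential degrees modulo $\sigma_M^\bot$.
\end{enumerate}
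\end{definition}

\begin{proposition}[\cite{Per}, Proposition 5.11]
\label{coherent}
Under Theorem~\ref{main}, coherent sheaves correspond to finite
$\Delta$-families.
\end{proposition}

\begin{proof}
Suppose that $E^\sigma$ has homogeneous generators $s_1, \dots, s_r$ of degrees
$u_1, \dots, u_r$. Then $E^\sigma_m$ is spanned by the $\chi(m - u_j)s_j$ with
$u_j \leq_\sigma m$. This gives (i). It also shows that an essential degree is
congruent to some $u_j$, which gives (iii). The integer
$\sum_{\rho \in \sigma(1)} \langle m, n(\rho) \rangle$ is bounded below where
$E^\sigma_m \neq 0$ and drops at each step of a descending chain, which gives
(ii).

Conversely, let $F \subset E^\sigma$ be generated by the components of essential
degree. By (i) and (iii), $F$ is finitely generated. If $F_m \neq E^\sigma_m$,
then $m$ is not essential, so $F_{m'} \neq E^\sigma_{m'}$ for some
$m' <_\sigma m$. Repeating this step contradicts (ii). Hence $F = E^\sigma$.
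\end{proof}

\subsection{Torsion Free Sheaves and Multifiltrations}

\begin{definition}
\label{multi}
A \emph{family of multifiltrations} is a finite-dimensional vector space $V$
with subspaces $V^\sigma_m$, for $\sigma \in \Delta$ and $m \in M$, such that
\begin{enumerate}[(a)]
\item $V^\sigma_m \subset V^\sigma_{m'}$ whenever $m \leq_\sigma m'$,
\item $\bigcup_m V^\sigma_m = V$ for every $\sigma$,
\item the $\sigma$-families $m \mapsto V^\sigma_m$ satisfy (ii) and (iii) of
Definition~\ref{finite},
\item $V^\tau_m = \bigcup_{i \geq 0} V^\sigma_{m + i m_\tau}$ whenever
$\tau \leq \sigma$.
\end{enumerate}
Morphisms are linear maps $f : V \to W$ with $f(V^\sigma_m) \subset W^\sigma_m$
for all $\sigma$ and $m$.
\end{definition}

\begin{theorem}[\cite{Per}, Theorem 5.18]
\label{torsionfree}
Equivariant torsion free coherent sheaves on $X$ and families of
multifiltrations form equivalent categories.
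\end{theorem}

\begin{proof}
Let $E$ be the $\Delta$-family of such a sheaf and put $V = E^0_0$. All
$\chi(m)$ are units of $k[M]$, so multiplication identifies $k[M] \otimes_k V$
with $E^0$. Being torsion free, $E^\sigma$ embeds into its localization $E^0$.
Hence
\begin{equation}
\label{rees}
E^\sigma = \bigoplus_{m \in M} \chi(m) \otimes V^\sigma_m
\ \subset\ k[M] \otimes_k V
\end{equation}
for unique subspaces $V^\sigma_m \subset V$.

Now take arbitrary subspaces $V^\sigma_m$ of a finite-dimensional space $V$ and
define $E^\sigma$ by (\ref{rees}). Condition (a) says that $E^\sigma$ is a
$\coord{\sigma}$-submodule, which is then torsion free. Condition (d) says that
$E^\tau$ is its localization $\bigcup_i \chi(-i m_\tau) E^\sigma$. Given these,
(b) is equivalent to $E^0 = k[M] \otimes_k V$: by (a), $V^0_m$ does not depend
on $m$, and by (d), condition (b) for the zero cone implies it for all cones.
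Condition (c) is coherence, by Proposition~\ref{coherent}. So the systems which
occur are exactly the families of multifiltrations.

A morphism between two such $\Delta$-families is determined by its component at
the zero cone. This component is $1 \otimes f$ for a linear map $f$, and the
only requirement is that it respects the submodules (\ref{rees}).
\end{proof}

\begin{remark}
Two points in the wording of \cite{Per}, Definitions 5.10 and 5.17, need a
comment. First, the finitely many spaces in condition (iii) must be counted by
their degrees modulo $\sigma_M^\bot$. Counting individual degrees would exclude
$\sh{O}_T$. Counting distinct subspaces of $V$ would admit the $k[x,y]$-module
spanned by the Laurent monomials $x^iy^j$ with $i + j \geq 0$, which is not
finitely generated.

Second, Definition 5.17 has the union of the $V^\sigma_{m'}$, $m' <_\sigma m$,
where we have their sum, as in \cite{DR}. The version with unions clearly
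implies ours. For the converse we may assume $\sigma \neq 0$. With the $u_j$ as
in the proof of Proposition~\ref{coherent}, $V^\sigma_m$ depends only on
$J(m) = \{ j \mid u_j \leq_\sigma m \}$, and it is zero if $J(m)$ is empty. For
each of the finitely many nonempty sets $J$, the noetherian module
$\bigcap_{j \in J} \chi(u_j) \coord{\sigma}$ is generated by finitely many
monomials. If $J(m) = J$, one of them has degree $m' \leq_\sigma m$, and then
$J(m') = J$. So outside finitely many classes we even have
$V^\sigma_m = V^\sigma_{m'}$ for some $m' <_\sigma m$.
\end{remark}

\subsection{Reflexive Sheaves and Filtrations}

For a ray $\rho$, the space $V^\rho_m$ depends only on
$i = \langle m, n(\rho) \rangle$, and we denote it by $V^\rho(i)$. This is a
\emph{full filtration} of $V$: it is increasing, zero for $i \ll 0$, and equal
to $V$ for $i \gg 0$.

\begin{theorem}[\cite{Per}, Theorem 5.19]
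\label{reflexive}
Equivariant reflexive coherent sheaves on $X$ are equivalent to
finite-dimensional vector spaces with one full filtration for each ray, the
morphisms being the linear maps which respect all filtrations.
\end{theorem}

\begin{proof}
A finitely generated torsion free module over a noetherian normal domain is
reflexive iff it is the intersection of its localizations at the primes of
height one (\cite{Bou}, VII, \S 4.2). In (\ref{rees}) the module $E^0$ is free,
and so is each $E^\rho$, as one sees from a basis adapted to the filtration
$V^\rho$. Every point of codimension one of $U_\sigma$ lies in $U_0$ or in some
$U_\rho$ with $\rho \in \sigma(1)$. So $E^\sigma$ is reflexive iff it is the
intersection of $E^0$ and these $E^\rho$, that is, iff
\begin{equation*}
V^\sigma_m = \bigcap_{\rho \in \sigma(1)} V^\rho(\langle m, n(\rho) \rangle),
\end{equation*}
where the empty intersection is $V$.

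Conversely, this formula turns arbitrary full filtrations into a system which
satisfies (a) and $V^0_m = V$. Condition (d) holds by the choice of $m_\tau$,
and (b) follows. If $u \in M$ is sufficiently negative on all rays of $\sigma$,
then $E^\sigma \subset \chi(u)\coord{\sigma} \otimes_k V$. Thus $E^\sigma$ is
finitely generated, which gives (c). Now apply Theorem~\ref{torsionfree}.
\end{proof}

\section{Resolutions of Rank Two Bundles on Toric Surfaces}
\label{resolutions}

Let $X$ be a smooth complete toric surface with $n$ rays. Denote by $D_\rho$ the
invariant prime divisors and by $x_\rho$ the canonical section of
$\sh{O}(D_\rho)$. The sections of $\sh{O}(\sum d_\rho D_\rho)$ over $U_\rho$ are
spanned by the $\chi(m)$ with $\langle m, n(\rho) \rangle \geq -d_\rho$. Hence
twisting by this line bundle replaces $V^\rho(i)$ with $V^\rho(i + d_\rho)$.

Let $\sh{E}$ be an equivariant vector bundle of rank two. Suppose that each
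filtration $V^\rho$ jumps from $0$ to a line $L_\rho$ at $i^\rho_1$, and from
$L_\rho$ to $V$ at $i^\rho_2 > i^\rho_1$. Put $i^\rho = i^\rho_2 - i^\rho_1$.

\begin{theorem}[\cite{Per}, Theorem 6.1]
Assume that $L_\phi \neq L_\psi$ whenever $\phi, \psi$ are the two rays of a
two-dimensional cone. After twisting $\sh{E}$ by an equivariant line bundle,
there is an equivariant exact sequence
\begin{equation*}
0 \longrightarrow \sh{O}^{n-2} \overset{A}{\longrightarrow}
\bigoplus_{\rho \in \Delta(1)} \sh{O}(i^\rho D_\rho)
\longrightarrow \sh{E} \longrightarrow 0,
\end{equation*}
where $A = (\alpha_{\rho j}\, x_\rho^{i^\rho})$ with $\alpha_{\rho j} \in k$.
\end{theorem}

\begin{proof}
Twist so that the jumps are at $-i^\rho$ and $0$. The middle term corresponds to
$W = \bigoplus_\rho k e_\rho$, where the filtration $W^\rho$ is
$0 \subset k e_\rho \subset W$ with these same jumps. Define $f : W \to V$ by
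sending $e_\rho$ to a generator of $L_\rho$. It is surjective, so its kernel $K$
has dimension $n - 2$. Give $K$ the filtrations with a single jump at $0$, so
that it corresponds to $\sh{O}^{n-2}$. The maps $K \to W \to V$ respect the
filtrations, and by Theorem~\ref{reflexive} they define the maps of the
sequence. The $\alpha_{\rho j}$ are the coordinates of a basis of $K$.

Let $\sigma$ be a cone with two rays $\phi, \psi$, and put
$W' = k e_\phi \oplus k e_\psi$. As $L_\phi \neq L_\psi$, the map $f : W' \to V$
is bijective, and it identifies the filtrations belonging to $\phi$ and $\psi$.
For these two rays, $W = K \oplus W'$ is a direct sum of filtered spaces. By
Theorem~\ref{reflexive} for $U_\sigma$, the sequence is split exact over
$U_\sigma$. These charts cover $X$.
\end{proof}

\begin{thebibliography}{BBFK}

\bibitem[BBFK]{BBFK} G.~Barthel, J.-P.~Brasselet, K.-H.~Fieseler, L.~Kaup.
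Combinatorial intersection cohomology for fans.
\emph{Tohoku Math. J.} 54 (2002), 1--41.

\bibitem[Bou]{Bou} N.~Bourbaki. \emph{Commutative Algebra, Chapters 1--7}.
Springer, 1989.

\bibitem[BL]{BL} P.~Bressler, V.~Lunts. Intersection cohomology on nonrational
polytopes. \emph{Compositio Math.} 135 (2003), 245--278.

\bibitem[DR]{DR} J.~Dasgupta, K.~Roy. Equivariant sheaves on toric prevarieties.
arXiv:2605.01504, 2026.

\bibitem[Ful]{Ful} W.~Fulton. \emph{Introduction to Toric Varieties}.
Princeton University Press, 1993.

\bibitem[Har]{Har} R.~Hartshorne. \emph{Algebraic Geometry}. Springer, 1977.

\bibitem[H\"ut]{Hue} T.~H\"uttemann. On the derived category of a regular toric
scheme. arXiv:0805.4089, 2008.

\bibitem[Jan]{Jan} J.~C.~Jantzen. \emph{Representations of Algebraic Groups},
2nd edition. American Mathematical Society, 2003.

\bibitem[Kan]{Kan} T.~Kaneyama. On equivariant vector bundles on an almost
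homogeneous variety. \emph{Nagoya Math. J.} 57 (1975), 65--86.

\bibitem[Kly90]{Kly90} A.~A.~Klyachko. Equivariant bundles on toral varieties.
\emph{Math. USSR Izvestiya} 35 (1990), 337--375.

\bibitem[Kly91]{Kly91} A.~A.~Klyachko. Vector bundles and torsion free sheaves
on the projective plane. Preprint, Max-Planck-Institut f\"ur Mathematik, 1991.

\bibitem[Koo]{Koo} M.~Kool. Fixed point loci of moduli spaces of sheaves on
toric varieties. arXiv:0810.0418, 2008.

\bibitem[MFK]{GIT} D.~Mumford, J.~Fogarty, F.~Kirwan. \emph{Geometric Invariant
Theory}, 3rd edition. Springer, 1994.

\bibitem[Per]{Per} M.~Perling. Graded rings and equivariant sheaves on toric
varieties. \emph{Math. Nachr.} 263--264 (2004), 181--197. arXiv:math/0205311.

\bibitem[San]{San} F.~Sancho de Salas. Homotopy of ringed finite spaces.
arXiv:1511.06284, 2015.

\end{thebibliography}

\end{document}
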